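\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Short Proofs for Bounded-Distance Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In the game \textsc{MaxBD}, each of $n$ players buys as few edges as possible while staying within distance $R$ of everybody else. Bil\`o, Gual\`a and Proietti proved that its \emph{Price of Anarchy} (PoA) is $O\big(n^{1/(\lfloor\log_3R\rfloor+1)}\big)$ for $R\ge3$, at least $2-o(1)$ for $1<R=o(n)$, and between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$ for $R=2$. We give a short self-contained proof of these bounds. Each upper bound follows from one inequality, between packing numbers or between covering numbers, and the $\Omega(\sqrt n)$ bound follows from a pigeonhole argument in a projective plane. At no extra cost, the covering inequality lowers the exponent to $1/(\lfloor\log_2R\rfloor+1)$, up to a logarithmic factor. The method also applies to the average-distance game \textsc{SumBD}.
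\end{abstract}

\section{Introduction}
When the links of a network are paid for by independent agents, many more links may be built than a planner would need. \emph{Network creation games} (NCGs), introduced by Fabrikant \emph{et al.}~\cite{FLM}, are the standard setting in which this waste is measured. In the classic game, a player pays a fixed price for each edge it buys, plus the sum of its distances to the other players.

\paragraph{The bounded-distance NCG.}
Bil\`o, Gual\`a and Proietti~\cite{BGP} turned the distance term into a constraint. A player pays only for its edges, but it must keep its maximum distance at most $R$ (\textsc{MaxBD}) or its average distance at most $D$ (\textsc{SumBD}). Their main result is the set of bounds for \textsc{MaxBD} recalled in the abstract \cite[Theorems 4--6]{BGP}.\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of~\cite{BGP}.}

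Their upper bounds start by reducing the game to a domination problem. For $R\ge3$ they then estimate balls of radius one, iterate a recurrence for the size of the smallest ball, and finally pack balls around an independent set of a power of the graph. For $R=2$ they invoke a bound on the domination number in terms of the minimum degree. The longest proof is that of the $\Omega(\sqrt n)$ bound. It uses a graph with five kinds of nodes, auxiliary strategy profiles, and an exact domination number for each kind of node.

\paragraph{Further related work.}
Ball-growing arguments for NCGs go back to Demaine \emph{et al.}~\cite{DHM}, and recur in~\cite{ADH,LLM}. They rest on the fact that a maximal separated set near a node provides shortcuts to distant nodes. We use this fact too (Lemma~\ref{lm:short}), as well as the reduction to domination from~\cite{BGP} (Lemma~\ref{lm:hub}), and we prove both. Finding dominating sets by random sampling is standard~\cite{AS}, and nested samples are familiar from distance oracles~\cite{TZ}.

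Finite planes were used to build equilibria of the classic game by Albers \emph{et al.}~\cite{AEE}, and the construction in~\cite{BGP} also contains one. The graph we use is the polarity graph of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} and Brown~\cite{Br}. The closest stability argument is that of Alimi \emph{et al.}~\cite{ABGL}, for the classic game on polarity graphs of flags. There each player buys half of its edges, and each edge has many \emph{private targets} that new edges cannot cheaply recover. Our argument has the same outline, but it does not need their discrepancy argument for choosing the buyers.

\paragraph{Our results.}
We prove the bounds of~\cite{BGP} for \textsc{MaxBD} in the following explicit form, where $R\ge2$:
\begin{enumerate}
\item[(i)] the PoA is at most $1+n^{1/(\lfloor\log_3R\rfloor+1)}$, and for $R=2$ it is at most $1+\sqrt{n(1+\ln n)}$;
\item[(ii)] the PoA is at least $2-\frac{2R-1}{n-1}$ for $n\ge2R+2$, and for $R=2$ it is at least $(\sqrt n-1)/4$ for every $n\ge21$.
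\end{enumerate}
For (i), we count separated nodes instead of measuring balls. The three stages for $R\ge3$ then become a single inequality. The case $R=2$ comes from the same lemma, and its proof gives $O\big(n^{1/(\lfloor\log_2R\rfloor+1)}\log n\big)$ for all $R$, which improves on~\cite{BGP} by a power of $n$ for every fixed $R\ge4$. In (ii), the first bound uses the example of~\cite{BGP}. For the second, one argument covers all the players, and no domination number has to be computed.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:pre} proves the two lemmas. Section~\ref{sec:max} proves (i) and (ii). Section~\ref{sec:sum} is a supplement that carries the upper bounds over to \textsc{SumBD}, and Section~\ref{sec:end} discusses their limits.

\section{Problem Definition}\label{sec:def}
\paragraph{Graph terminology.}
Let $G$ be a connected graph on a set $V$ of $n\ge3$ nodes, with distance function $d$. We write $d(X,y)=\min_{x\in X}d(x,y)$, and $\beta_t(u)=\{y\mid d(u,y)\le t\}$ for the \emph{ball} of radius $t$ around $u$. The letters $s$ and $t$ denote positive integers.

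A set is \emph{$s$-separated} if its nodes are pairwise at distance at least $s$. A set $X$ \emph{$s$-covers} a set $Y$ if $d(X,y)<s$ for all $y\in Y$. Thus a maximal $s$-separated subset of $Y$ always $s$-covers $Y$. The \emph{packing number} $p_s$ is the largest size of an $s$-separated set, and the \emph{covering number} $c_s$ is the smallest size of a set that $s$-covers $V$. Note that $p_1=c_1=n$.

\paragraph{Problem statements.}
Each player $v\in V$ chooses a set $S_v\subseteq V\setminus\{v\}$ and \emph{buys} an edge to each of its members. The profile $S=(S_v)_{v\in V}$ determines an undirected graph $G(S)$. In \textsc{MaxBD}, $v$ is \emph{within the bound} if $\max_y d(v,y)\le R$ in $G(S)$, for a given integer $R\ge2$. In \textsc{SumBD}, the condition is $\sum_y d(v,y)\le Dn$, for a given real $D\ge2$. The cost of $v$ is $|S_v|$ if $v$ is within the bound, and infinite otherwise. The \emph{social cost} $\mathit{SC}(S)$ is the sum of all the costs.

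A profile is a \emph{Nash equilibrium} (NE) if no player can lower its cost on its own. In a NE no edge is bought twice, and every player is within the bound, since it could buy edges to all the others. The least social cost is $n-1$, attained by a star. Hence the PoA is the maximum of $\mathit{SC}(S)/(n-1)$ over all NE.

\section{Preliminary results}\label{sec:pre}
Here and in all the upper bound proofs, $S$ is a fixed NE and distances are taken in $G(S)$. Call a nonempty set $X\subseteq V$ a \emph{hub set} if
\[
\max_y d(X,y)\le R-1\ \ (\textsc{MaxBD}),\qquad
n-1+\sum_y d(X,y)\le Dn\ \ (\textsc{SumBD}).
\]
Let $\gamma$ be the smallest size of a hub set. The first lemma shows that it suffices to bound $\gamma$.

\begin{lemma}\label{lm:hub}
$\mathit{SC}(S)\le(\gamma+1)(n-1)$.
\end{lemma}
\begin{proof}
Let $X$ be a hub set of size $\gamma$. For each node outside $X$, mark one edge to a neighbor closer to $X$. A player $v$ could drop its unmarked edges and buy edges to all of $X\setminus\{v\}$. Its distance to each $y\ne v$ would then be at most $1+d(X,y)$, so it would be within the bound. Since $S$ is a NE, this strategy costs at least $|S_v|$. Summing over $v$ gives $\mathit{SC}(S)\le(n-\gamma)+\gamma(n-1)$. \qed
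\end{proof}

\begin{lemma}\label{lm:short}
If $X$ $s$-covers $\beta_t(u)$, then every node $y$ satisfies
\[
d(X,y)\le s-1+\max\{0,\,d(u,y)-t\}.
\]
In particular, in \textsc{MaxBD} with $s\le R$, a set that $s$-covers a ball of radius $s$ has at least $\gamma$ nodes.
\end{lemma}
\begin{proof}
From $y$ we reach the ball in $\max\{0,d(u,y)-t\}$ steps, and then $X$ in at most $s-1$ more. In \textsc{MaxBD} with $t=s\le R$, the total is at most $R-1$, so $X$ is a hub set. \qed
\end{proof}

\section{PoA for \textsc{MaxBD}}\label{sec:max}
\subsection{Upper bounds}
We apply Lemma~\ref{lm:short} twice: first to enlarge a separated set, and then to shrink a cover.

\begin{theorem}\label{th:pack}
The PoA of \textsc{MaxBD} is at most $1+n^{1/(k+1)}$, where $k=\lfloor\log_3R\rfloor$.
\end{theorem}
\begin{proof}
Let $s\le R$. In a largest $3s$-separated set, replace each node $u$ by a maximal $s$-separated subset of $\beta_s(u)$. Each of these subsets has at least $\gamma$ nodes by Lemma~\ref{lm:short}, and nodes from different subsets are at distance at least $3s-2s=s$. Hence
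\[
p_s\ge\gamma\,p_{3s}.
\]
Taking $s=1,3,\dots,3^k$ gives $n=p_1\ge\gamma^{k+1}$, and Lemma~\ref{lm:hub} applies. \qed
\end{proof}

\begin{theorem}\label{th:cover}
The PoA of \textsc{MaxBD} is at most $1+\big(n(1+\ln n)^k\big)^{1/(k+1)}$, where $k=\lfloor\log_2R\rfloor$. For $R=2$, this is $O(\sqrt{n\log n})$.
\end{theorem}
\begin{proof}
Let $s\le R$, and let $X$ be a set of size $c_s$ that $s$-covers $V$. For each node $u$, the set $X_u=\{x\in X\mid d(u,x)<2s\}$ $s$-covers $\beta_s(u)$, so $\gamma\le|X_u|\le c_s$ by Lemma~\ref{lm:short}. Draw $m=\lceil(c_s/\gamma)\ln n\rceil$ nodes of $X$ uniformly and independently. They miss a given $X_u$ with probability at most $(1-\gamma/c_s)^m<1/n$. Thus some outcome meets every $X_u$, that is, it $2s$-covers $V$. Hence
\[
c_{2s}\le m\le\frac{1+\ln n}{\gamma}\,c_s.
\]
Taking $s=1,2,4,\dots,2^{k-1}$ gives $\gamma=c_R\le c_{2^k}\le n(1+\ln n)^k/\gamma^k$, and Lemma~\ref{lm:hub} applies. \qed
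\end{proof}

\subsection{Lower bounds}
We begin by verifying the example of~\cite{BGP}, which gives $2-o(1)$ when $R=o(n)$.

\begin{theorem}
For $n\ge2R+2$, the PoA of \textsc{MaxBD} is at least $2-\frac{2R-1}{n-1}$.
\end{theorem}
\begin{proof}
Take a path $u_1,\dots,u_{2R}$ in which each $u_j$ with $j<2R$ buys the edge to $u_{j+1}$. Each of the other $n-2R\ge2$ players buys edges to $u_1$ and $u_{2R}$. This is a cycle of length $2R+1$ with one node replicated. So every node has maximum distance exactly $R$, also after one replica is deleted.

If $u_j$ buys nothing, it is at distance $2R$ from $u_{j+1}$. If a replica buys at most one edge, it is either isolated or a leaf with maximum distance $R+1$. Hence the profile is a NE, and its social cost is $2n-2R-1$. \qed
\end{proof}

For $R=2$, we choose a graph in which every edge is the only short route to about $\sqrt n$ nodes, and a new edge restores a two-step route to at most one of them.

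\begin{theorem}
For $R=2$ and $n\ge21$, the PoA of \textsc{MaxBD} is at least $(\sqrt n-1)/4$.
\end{theorem}
\begin{proof}
Let $q\ge4$ be the largest power of two with $q^2+q+1\le n$, so that $n<(2q+1)^2$. A \emph{point} is one of the $q^2+q+1$ one-dimensional subspaces of $\mathbb F_q^3$. Let $u^\perp$ be the set of points orthogonal to the point $u$ under the standard dot product. Counting dimensions gives
\begin{equation}\label{eq:plane}
|u^\perp|=q+1,\qquad |u^\perp\cap w^\perp|=1\quad\text{for }u\ne w.
\end{equation}
Join two distinct points if they are orthogonal. By~\eqref{eq:plane}, this graph has diameter two, and its degrees are $q$ or $q+1$. The point $z$ spanned by $(1,1,0)$ lies in $z^\perp$, so it has degree $q$. Add copies of $z$, with the same neighbors as $z$, until there are $n$ nodes. The resulting graph $G$ has diameter two and at least $nq/2$ edges.

Let $z$ and its copies buy their $q$ edges each. Orient the remaining edges so that each node is the tail of at most half of those incident to it, rounded up. (To do so, join an auxiliary node to the nodes of odd degree and follow an Euler tour in each component.) Let the tails buy these edges. Then every other player buys at most $q/2+1\le q-1$ edges. Since $q/2>(\sqrt n-1)/4$, it remains to show that this profile $S$ is a NE.

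Suppose that $v$ drops its edges to $A\subseteq S_v$ and buys new edges to a set $B$, with $|B|<|A|$. By symmetry between $z$ and its copies, we may assume that $v$ is a point. Every $u\in A$ is a point other than $z$, and $v\in u^\perp$. Put
\[
T_u=u^\perp\setminus\big(v^\perp\cup\{v\}\big).
\]
By~\eqref{eq:plane}, these sets are pairwise disjoint, so we can fix $u\in A$ with $T_u\cap B=\emptyset$. Also by~\eqref{eq:plane}, $|T_u|\ge q-1$, and $|T_u|=q$ if $v=z$. In either case $|T_u|\ge|S_v|>|B|$.

Since $u$ has no copies, \eqref{eq:plane} shows that each node $w\ne u$ is adjacent in $G$ to at most one point of $u^\perp$. If $w$ is a neighbor of $v$ in $G$, that point is $v$, which is not in $T_u$. So after the change no node of $T_u$ is adjacent to $v$, and at most $|B|<|T_u|$ of them are at distance two from $v$. Hence $v$ is no longer within the bound. \qed
\end{proof}

This completes the proof of (i) and (ii).

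\section{\textsc{SumBD}}\label{sec:sum}
Packing numbers also give Theorem~7 of~\cite{BGP}, and the constant PoA obtained there for $D=2^{\omega(\sqrt{\log n})}$. Define the \emph{saving} of a set $X$ over a node $u\in X$ as $\sum_y\big(d(u,y)-d(X,y)\big)$. Since $u$ is within the bound, a set that saves at least $n-1$ is a hub set. We need two facts.
\begin{enumerate}
\item[(a)] The ball $\beta_1(u)$ saves $n-1$ over $u$, so $|\beta_1(u)|\ge\gamma$.
\item[(b)] If $s\le D$, any set that $s$-covers $V$ is a hub set, so $p_s\ge c_s\ge\gamma$.
\end{enumerate}
The next lemma averages savings as in~\cite{DHM,ADH}.

\begin{lemma}\label{lm:sum}
For every $s$, we have $p_s-1\ge\gamma(p_{3s+2}-1)$. If $\gamma\ge3$, we also have $p_s-1\ge s(p_{7s}-1)$.
\end{lemma}
\begin{proof}
Put $t=s+1$ for the first inequality and $t=3s$ for the second. Suppose that $|\beta_t(u)|\le n/2$, and let $X_u$ be a maximal $s$-separated subset of $\beta_t(u)$ containing $u$. By Lemma~\ref{lm:short}, applied to the nodes outside the ball, $X_u$ saves at least $(t-s+1)n/2$ over $u$.

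For $t=s+1$ the saving is at least $n$, so $|X_u|\ge\gamma$. For $t=3s$ it exceeds $sn$. It is also at most the sum of the savings of the sets $\{u,x\}$ with $x\in X_u$, and each of these is less than $n$ if $\gamma\ge3$. So in that case $|X_u|\ge s$.

Now take a largest $(s+2t)$-separated set. The balls of radius $t$ around its nodes are disjoint, so at most one of them has more than $n/2$ nodes. Keep one node whose ball is largest, and replace every other node $u$ by $X_u$. The resulting set is $s$-separated, which proves both inequalities. \qed
\end{proof}

\begin{theorem}
The PoA of \textsc{SumBD} is $O(\sqrt{n\log n})$ for $D\ge2$. For $D\ge3$ it is at most $2+n^{1/(k+2)}$, where $k=\lfloor\log_3\frac{D+1}{4}\rfloor$. For $D\ge7^{2+\sqrt{2\log_7n}}$ it is at most $3$.
\end{theorem}
\begin{proof}
In each case we bound $\gamma$ and apply Lemma~\ref{lm:hub}. By (a), the sampling step of Theorem~\ref{th:cover} is valid for $s=1$. With (b), it gives $\gamma\le c_2\le n(1+\ln n)/\gamma$, which proves the first claim.

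The balls of radius one around a $3$-separated set are disjoint, so $n\ge\gamma p_3$ by (a). Starting from $3$, the map $s\mapsto3s+2$ reaches $4\cdot3^k-1\le D$ in $k$ steps. Hence Lemma~\ref{lm:sum} and (b) give $n\ge\gamma^{k+1}(\gamma-1)\ge(\gamma-1)^{k+2}$, which proves the second claim.

For the last claim, let $j=\lfloor\log_7D\rfloor>1+\sqrt{2\log_7n}$. If $\gamma\ge3$, then Lemma~\ref{lm:sum} for $s=1,7,\dots,7^{j-1}$ and (b) give $n-1\ge7^{j(j-1)/2}>n$. So $\gamma\le2$. \qed
\end{proof}

\section{Concluding remarks}\label{sec:end}
Our bounds on $\gamma$ for \textsc{MaxBD} use only that the diameter is at most $R$. For such arguments the exponent in Theorem~\ref{th:cover} is best possible when $R=2^j-1$. Indeed, Lavrov, Loh and Messegu\'e~\cite[Section~3.1]{LLM} construct graphs of this diameter with $n=r^j$ nodes, for arbitrarily large $r$, in which every ball of radius $R-1$ has at most $j^2n/r$ nodes. These graphs have $c_R\ge n^{1/j}/j^2$. We do not claim that they are equilibria.

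We have not revisited two further bounds on the PoA of uniform \textsc{SumBD} stated in the arXiv version of~\cite{BGP}. One is the lower bound $2-\epsilon$. The other is the upper bound $2^{O(\sqrt{\log n})}$ for all $D=\omega(1)$, which is incompatible with~\cite[Theorem~1.1 and Section~1.4]{ABGL}.

For each even $L\ge4$, that paper gives arbitrarily large graphs of diameter $L$ whose degrees are $\Delta-1$ or $\Delta$, with $\Delta\ge n^{1/L}$. Writing $P=\Delta^{L-1}$, every ball of radius $L-1$ has at least $15P/16$ nodes, and the graph is formed by a NE of the classic game with edge price $5P/6$. The distance sum of $u$ equals $Ln-\sum_{i=0}^{L-1}|\beta_i(u)|$, and the subtracted term lies between $15P/16$ and $P/(1-1/\Delta)^2$. So for large $n$ any two distance sums differ by less than $5P/6$, while a player that buys fewer edges raises its sum by at least $5P/6$. The profile is therefore a NE of \textsc{SumBD} when $D\in[L/2,L]$ is the largest average distance, and the PoA is at least $(n^{1/L}-1)/2$. This is not $2^{O(\sqrt{\log n})}$ if $L$ tends to infinity slowly enough.

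Finally, the factor $\sqrt{\log n}$ between the two bounds for \textsc{MaxBD} with $R=2$ remains. It enters our proof only through the union bound in Theorem~\ref{th:cover}, and it would be interesting to know whether equilibria can attain it.

\begin{thebibliography}{99}
\bibitem{AEE} S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty. On Nash equilibria for a network creation game. In \emph{Proc.\ SODA}, 2006.

\bibitem{ABGL} M.~Alimi, D.~Bil\`o, H.~Gawendowicz, and P.~Lenzner. The price of anarchy of the sum network creation game is not constant. arXiv:2612.27395, 2026.

\bibitem{ADH} N.~Alon, E.~D.~Demaine, M.~Hajiaghayi, and T.~Leighton. Basic network creation games. \emph{SIAM J.\ Discrete Math.}, 27(2), 2013.

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, 1992.

\bibitem{BGP} D.~Bil\`o, L.~Gual\`a, and G.~Proietti. Bounded-distance network creation games. arXiv:1112.4264, 2011. Journal version: \emph{ACM Trans.\ Econ.\ Comput.}, 3(3), 2015.

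\bibitem{Br} W.~G.~Brown. On graphs that do not contain a Thomsen graph. \emph{Canad.\ Math.\ Bull.}, 9:281--285, 1966.

\bibitem{DHM} E.~D.~Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam. The price of anarchy in network creation games. \emph{ACM Trans.\ Algorithms}, 8(2), 2012.

\bibitem{ERS} P.~Erd\H{o}s, A.~R\'enyi, and V.~T.~S\'os. On a problem of graph theory. \emph{Studia Sci.\ Math.\ Hungar.}, 1:215--235, 1966.

\bibitem{FLM} A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H.~Papadimitriou, and S.~Shenker. On a network creation game. In \emph{Proc.\ PODC}, 347--351, 2003.

\bibitem{LLM} M.~Lavrov, P.-S.~Loh, and A.~Messegu\'e. Distance-uniform graphs with large diameter. arXiv:1703.01477, 2017.

\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J.\ ACM}, 52(1):1--24, 2005.
\end{thebibliography}

\end{document}
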